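\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\title{From finitely many hands to infinitely many:\\
The log-exp gap theorem on an arbitrary space of hands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-exp gap theorem of Fuchs, Hwang and Itoh is extended to games with
infinitely many hands. For a class of rules containing all finite games and all
games defined by a dominance relation, the mean time to select a leader is at
most logarithmic or at least exponential. In the first case we prove bounded
variance and a periodic limit law whenever a positive proportion of players
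survives a round. In the second case every dominance game has an exponential
limit law, and the relative error $e^{-c\sqrt{\log n}}$ in our formula for its
mean is best possible. For unrestricted rules there is no gap.
\end{abstract}

\section{Introduction}

A group of $n$ people can choose a leader by showing random hands, dismissing
the losers, and repeating until one person is left. The number $X_n$ of rounds
depends dramatically on the rule that names the losers. For tosses of a fair
coin, Prodinger \cite{Pr} found
\[
  \E(X_n)=\log_2n+\tfrac12+P_0(\log_2n)+O(n^{-1})
\]
with $P_0$ periodic. The distribution was determined in \cite{FMS}, and biased
coins were treated in \cite{JS}. For rock-paper-scissors, Maehara and Ueda
\cite{MU} obtained $\E(X_n)\sim\frac13(\frac32)^n$ and an exponential limit law.

Fuchs, Hwang and Itoh \cite{FHI} proved that nothing else can happen when there
are finitely many hands and the losers are determined by the set of hands
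shown. Such a \emph{Janken game} is either a log-game, with logarithmic mean,
bounded variance and an oscillating distribution, or an exp-game, with
exponential mean and an exponential limit law. Their proofs begin with
inclusion-exclusion over the hands. For infinitely many hands they compute the
mean in one example, a game on the circle.

The closest general result on the logarithmic side is due to Janson, Lavault
and Louchard \cite{JLL}. They obtain periodic asymptotics for the mean and the
distribution when the number $I_n$ of survivors of a round is stochastically
increasing, is sufficiently concentrated, and satisfies
$\E(I_{n+1})-\E(I_n)=\alpha+O((\log n)^{-1-\varepsilon})$. They note that
monotonicity already fails for some biased coins. With infinitely many hands
their conclusion can fail too: we shall meet a game with
$\E(X_n)-\log_{1/\alpha}n\asymp\log\log n$.

Our purpose is to remove the finiteness assumption from the gap theorem. Some
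condition on the rule is then necessary, because every growth rate becomes
possible. We use a condition, called \emph{regularity}, that holds for every
game of \cite{FHI} and for every dominance relation. Nothing is assumed about
the distribution of the hands. The results are as follows.
\begin{itemize}
\item In a regular game, $\E(X_n)$ is $O(\log n)$ or grows at least
exponentially (Theorem~\ref{gap}).
\item In the first case, if the limiting proportion $\alpha$ of survivors is
positive, then the distribution and all centered moments are asymptotically
periodic in an explicit sequence $\Lambda_n$. For finite games the error term
is $O(n^{-1})$, as in \cite{FHI} (Theorem~\ref{log}).
\item In the second case we give a necessary and sufficient condition for the
exponential limit law (Theorem~\ref{exp}). Every dominance relation satisfies
it, and for these games we find the growth constant and the best general error
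term (Theorem~\ref{dom} and Proposition~\ref{sharp}).
\end{itemize}

Section~\ref{main} contains the model and these theorems. Section~\ref{app}
applies them to particular games, and Section~\ref{limits} shows by examples
that their restrictions are needed.

\section{The dichotomy for arbitrary hands}\label{main}

Throughout, $c$ and $C$ are positive constants that depend on the game and may
change from line to line. We write $[n]=\{1,\dots,n\}$, and $B+y$ and $B-y$ for
$B\cup\{y\}$ and $B\setminus\{y\}$.

\subsection{Regular Janken games}

The hands form a standard Borel space $\Omega$ with a probability measure
$\mu$. A \emph{rule} assigns to each nonempty finite $S\subset\Omega$ a proper
subset $D(S)$ of losing hands, in such a way that
$x_1\in D(\{x_1,\dots,x_n\})$ is a measurable condition on $\Omega^n$. As in
\cite{FHI}, $S$ is a \emph{win-or-defeat (WOD) set} if $D(S)\ne\emptyset$, and
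a \emph{tie} otherwise. In each round the remaining players show independent
hands with law $\mu$, and those with losing hands leave.

Let $H_1,H_2,\dots$ be independent with law $\mu$, and let
$H_B=\{H_i:i\in B\}$. Define
\[
  I_n:=\#\{i\le n:H_i\notin D(H_{[n]})\},\qquad
  \varpi_n:=\PP(I_n<n),\qquad \alpha_n:=\frac{\E(I_n)}n .
\]
We assume that the game terminates, that is, $\varpi_n>0$ for all $n\ge2$. By
convention $\varpi_1:=1$. Then $X_1=0$ and
\begin{equation}\label{rec}
  X_n\stackrel d=X_{I_n}+1\stackrel d=X_{J_n}+T_n\qquad(n\ge2).
\end{equation}
Here $J_n$ is $I_n$ conditioned on $I_n<n$, $T_n$ is geometric on
$\{1,2,\dots\}$ with parameter $\varpi_n$, and $I_n$, $J_n$, $T_n$ and $(X_j)$
are independent.

\begin{Def}
A game is \emph{regular} if there are an integer $r$ and a partition of
$\Omega$ into finitely many sets of positive measure, called \emph{suits}, such
that:
\begin{itemize}
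\item[(R1)] If $S\subset S'\subset S''$ all meet the same suits and $S''$ is a
WOD set, then $D(S)\subset D(S')$.
\item[(R2)] If $x\in D(S)$, then $x\in D(S_0)$ for some $S_0\subset S$ that
meets the same suits as $S$ and has at most $r$ elements.
\end{itemize}
\end{Def}

Thus further hands can rescue a loser only by bringing in a new suit or by
forcing a tie, and every defeat is caused by boundedly many hands. There are
two main examples.

\emph{Finite games.} Every game of \cite{FHI} is regular: make each hand a suit
and take $r=|\Omega|$.

\emph{Dominance games.} Let $\to$ (``beats'') be any measurable asymmetric
relation on $\Omega$. If $S$ contains a directed cycle, then $S$ is a tie.
Otherwise $D(S)$ consists of the hands beaten by some hand of $S$. This is the
rule used for finite digraphs in \cite[Section 3]{FHI}. It is regular with one
suit and $r=2$.

\begin{thm}[Gap theorem]\label{gap}
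Every regular game is of exactly one of the following types.
\begin{itemize}
\item Log-game: $1-\varpi_n=O(e^{-cn})$, and $\alpha:=\lim\alpha_n$ exists and
is less than $1$. If $\alpha>0$, then $\E(X_n)\sim\log_{1/\alpha}n$ and
$\V(X_n)=O(1)$. If $\alpha=0$, then $\E(X_n)=o(\log n)$.
\item Exp-game: $\varpi_n=O(e^{-cn})$, $\E(X_n)\asymp\varpi_n^{-1}$ and
$\V(X_n)\asymp\varpi_n^{-2}$.
\end{itemize}
\end{thm}

The two types are told apart as follows. Call a set \emph{full} if it meets
every suit, and \emph{blocked} if it is a tie containing a full WOD set. By
(R1), every finite superset of a blocked set is blocked. There are three cases.
\begin{itemize}
\item[(A)] For some $k$, the set $H_{[k]}$ is blocked with positive
probability.
\item[(B)] For every $k$, the set $H_{[k]}$ is almost surely not a full WOD
set.
\item[(C)] Neither (A) nor (B) holds.
\end{itemize}
We prove Theorem~\ref{gap} by showing that (C) gives a log-game
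(Section~\ref{seclog}) and that (A) and (B) give exp-games
(Section~\ref{secexp}).

\subsection{Log-games}\label{seclog}

Assume (C). Our plan, to bound differences by induction and then to sum errors
along a nearly geometric sequence, comes from \cite{JLL}. We carry it out to
second order, and estimates for the influence of one or two players replace the
hypotheses of that paper.

\paragraph{The survivors.}
For a finite set $B$ of players and $i\notin B$, put $f_i(B):=0$ if $H_{B+i}$
is full and $H_i\in D(H_{B+i})$, and $f_i(B):=1$ otherwise. Almost surely no
$H_B$ is blocked. Hence, by (R1), $f_i(B)$ is almost surely nonincreasing in
$B$. By (R2), if $f_i(B)=0$, then $f_i(W)=0$ for some $W\subset B$ with
$|W|\le r$; we call $W$ a \emph{witness}. Let
\[
  K(B):=\sum_{i\in B}f_i(B-i),\qquad q_n:=\E f_{n+1}([n]),
\]
and $q_t:=q_{\lfloor t\rfloor}$ for real $t$. The sequence $q_n$ decreases to a
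limit $\alpha$, and $\alpha<1$ because (B) fails. We have
$1\le K([n])\le n$, and $K([n])=I_n$ whenever $H_{[n]}$ is full. Thus
\begin{equation}\label{KI}
  \PP(K([n])\ne I_n)=O(e^{-cn}),\qquad \alpha_n=q_{n-1}+O(e^{-cn}).
\end{equation}

Let $q_n(x)$ be the conditional mean of $f_{n+1}([n])$ given $H_{n+1}=x$. We
split the opponents into two groups, as in the threshold argument of \cite{BT},
and get
\begin{equation}\label{sub}
  q_{a+b}(x)\le q_a(x)q_b(x)\qquad\text{for almost every }x.
\end{equation}

\begin{lmm}\label{conc}
For each $\eta>0$, the probability $\PP(|K([n])-\alpha n|>\eta n)$ is
exponentially small in $n$. There is an $s_0>0$ with
$\E(e^{s_0X_n})\le n^C$. If $\alpha=0$, then $\E(X_n)=o(\log n)$.
\end{lmm}

\begin{proof}
Let $U$ be the set of $x$ with $q_n(x)=1$ for all $n$. By \eqref{sub},
$q_n(x)\to0$ almost everywhere outside $U$, so $\mu(U)=\alpha$. Players with
hands in $U$ are almost surely counted by $K([n])$, which is therefore at least
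a binomial variable with parameters $n$ and $\alpha$. For an upper bound, fix
$k$ with $q_{k-1}<\alpha+\eta/2$ and take $\lfloor n/k\rfloor$ disjoint groups
$B_l$ of $k$ players. Monotonicity gives $K([n])\le k+\sum_lK(B_l)$, where the
terms are independent with mean $kq_{k-1}$. Hoeffding's inequality proves the
first assertion.

By this, \eqref{KI} and $\varpi_n>0$, there are $\kappa,p\in(0,1)$ with
$\PP(I_n\le\kappa n)\ge p$ for all $n\ge2$. So $X_n$ is stochastically at most
a sum of $\lceil\log_{1/\kappa}n\rceil$ independent geometric variables with
parameter $p$. This gives the second assertion and $\E(X_n)=O(\log n)$.

If $\alpha=0$ and $0<\eta<1$, then \eqref{rec} now yields
$\E(X_n)\le2+\max_{k\le\eta n}\E(X_k)$ for large $n$. Hence
$\E(X_n)\le2\log_{1/\eta}n+O(1)$, and $\eta$ is arbitrary.
\end{proof}

In particular $1-\varpi_n=O(e^{-cn})$. For the rest of this subsection assume
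$\alpha>0$.

\paragraph{Adding one or two players.}
The convergence of $q_n$ may be very slow. What we use instead is that
\[
  \delta_n:=q_{\alpha n/2}-q_{2n}+n^{-1}
\]
satisfies, for each $\theta\in(0,1)$,
\begin{equation}\label{summ}
  \sum_{k\ge0}\ \max_{\theta^{-k}<n\le\theta^{-k-1}}\delta_n<\infty.
\end{equation}
Indeed, the $k$th term is at most
$q_{\alpha\theta^{-k}/2}-q_{2\theta^{-k-1}}+\theta^k$, and each decrement
$q_l-q_{l+1}$ contributes to boundedly many of these expressions.

For a set function $\phi$, write $\nabla_y\phi(B):=\phi(B+y)-\phi(B)$. In the
next two lemmas $B=[n]$, $y=n+1$, $z=n+2$, $K=K(B)$, $f_y=f_y(B)$ and
$f_z=f_z(B)$. We have
\[
  \nabla_yK=f_y-G_y,\qquad G_y:=\sum_{i\in B}|\nabla_yf_i(B-i)|,
\]
and similarly for $z$. Put $M_n:=\E(f_y\mid H_1,\dots,H_n)$. Then
$\E(M_n)=q_n$ and $\E(K)=nq_{n-1}$.

\begin{lmm}\label{infl}
For large $n$,
\begin{gather}
  \V(M_n)\le q_n-q_{2n},\qquad
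  \E(K/n-q_n)^2\le3(q_{n-2}-q_{2n})+n^{-1},\label{var}\\
  \E(G_y)+\E(G_yG_z)+n\,\E|\nabla_y\nabla_zK|=O(\delta_n).\label{G}
\end{gather}
\end{lmm}

\begin{proof}
The variable $M_n$ is the $\mu$-average over $x$ of indicators with means
$q_n(x)$. Jensen's inequality and \eqref{sub} give
$\V(M_n)\le\int q_n(x)(1-q_n(x))\,d\mu\le q_n-q_{2n}$. By monotonicity,
\[
  \E\bigl(f_1(B-1)f_2(B-2)\bigr)
  \le\E\bigl(f_1(B-1-2)f_2(B-1-2)\bigr)=\E(M_{n-2}^2).
\]
Thus $\E(K^2)\le n+n^2(q_{n-2}^2+q_{n-2}-q_{2n})$. Since $\E(K)\ge nq_n$, this
proves \eqref{var}.

Next, let $A$ be a set of $n$ or $n+1$ players, let $i\notin A$, and let
$u,v\in A$ be distinct. We claim that
\begin{equation}\label{piv}
  \E|\nabla_uf_i(A-u)|=O(\delta_n/n),\qquad
  \E|\nabla_u\nabla_vf_i(A-u-v)|=O(\delta_n/n^2).
\end{equation}
The argument adapts the standard bound on the influences of a Boolean function
with short certificates; see \cite{OD}. Fix $A_0\subset A$ of size
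$\lfloor\alpha n/2\rfloor$. By exchangeability we may average over
$u,v\in A\setminus A_0$. All these differences vanish unless $f_i(A_0)=1$ and
$f_i(A)=0$, an event of probability at most $\delta_n$. On this event fix a
witness $W\subset A$, and a witness $W_u\subset A-u$ for each $u$ with
$f_i(A-u)=0$.

A nonzero first difference requires $u\in W$. A nonzero second difference
requires $f_i(A-u-v)=1$ and $f_i(A-u)=f_i(A-v)$. Then one of the two players,
say $u$, lies in $W$. The other lies in $W$ if $f_i(A-u)=1$, and in $W_u$
otherwise. So at most $r$ players and $r^2$ pairs contribute, which proves
\eqref{piv}.

The bound for $\E(G_y)$ follows at once. So does the last bound in \eqref{G},
since
\[
  \nabla_y\nabla_zK=\nabla_zf_y(B)+\nabla_yf_z(B)
  +\sum_{i\in B}\nabla_y\nabla_zf_i(B-i).
\]
Finally, $G_y$ and $G_z$ are independent and identically distributed given
$H_1,\dots,H_n$. The Cauchy--Schwarz inequality, applied to the sum of the
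conditional means, gives
\[
  \E(G_yG_z)\le n\sum_{i\in B}\E|\nabla_yf_i(B-i)\,\nabla_zf_i(B-i)|.
\]
If both first differences are nonzero, then the second difference equals $1$ by
monotonicity. Hence \eqref{piv} bounds the right side by $O(\delta_n)$.
\end{proof}

\paragraph{The centering.}
The substitute for $\log_{1/\alpha}n$, and our error term, are
\[
  \Lambda_n:=\sum_{2\le k\le n}\frac1{k\log(1/\alpha_k)},\qquad
  \varepsilon_n:=\frac1n+|\alpha_n-\alpha|.
\]
Clearly $\Lambda_n\sim\log_{1/\alpha}n$ and $\varepsilon_n\to0$. Choose
$n_0\ge1$ with $q_{n_0}<1$, and let
\[
  \Lambda(t):=c_0+\int_{n_0}^t\frac{dv}{v\log(1/q_v)}\qquad(t\ge n_0).
\]
By \eqref{KI}, the increments of $\Lambda(n)$ and $\Lambda_n$ differ by
$O(n^{-2})$. We may therefore choose $c_0$ so that
$\Lambda(n)=\Lambda_n+O(n^{-1})$. For $n_0\le t<t'$,
\begin{equation}\label{mv}
  \Lambda(t')-\Lambda(t)=\frac{\log(t'/t)}{\log(1/q)}
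  \qquad\text{for some }q\in[q_{t'},q_t].
\end{equation}

\paragraph{Smoothness of the moment generating function.}
Let $\mathcal R$ be the rectangle $|\Re s|\le s_0$, $|\Im s|\le\pi$. For
$s\in\mathcal R$ put $\sigma:=\Re s$, $h(n):=\E(e^{sX_n})$ and
$\Delta h(n):=h(n+1)-h(n)$. All estimates below are uniform in $s$. By
\eqref{rec}, \eqref{KI} and the bound $|h(n)|\le n^C$,
\begin{equation}\label{hrec}
  h(n)=e^s\,\E h(K([n]))+O(e^{-cn}).
\end{equation}

\begin{lmm}\label{smooth}
For $j=0,1,2$ we have $\Delta^jh(n)=O(w_j(n))$, where
$w_j(n):=n^{-j}e^{\sigma\Lambda(n)}$.
\end{lmm}

\begin{proof}
Fix $\eta>0$ with $\alpha-4\eta\ge\alpha/2$ and $\theta:=\alpha+4\eta<1$. Put
\[
  R_j(t):=\max_{n_0\le k\le t}\frac{|\Delta^jh(k)|}{w_j(k)},\qquad
  m_j:=\max_{\alpha n/2\le k\le\theta n}|\Delta^jh(k)|.
\]
Then $m_j=O(R_j(\theta n)w_j(n))$ for large $n$.

Outside an event of exponentially small probability, $K(B)$, $K(B+y)$,
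$K(B+z)$ and $K(B+y+z)$ all lie within $\eta n$ of $\alpha n$. When they do,
\begin{align*}
  |\nabla_yh(K)|&\le f_y|\Delta h(K)|+G_ym_1,\\
  |\nabla_y\nabla_zh(K)|&\le f_yf_z|\Delta^2h(K)|
   +(G_y+G_z+G_yG_z)m_2+|\nabla_y\nabla_zK|\,m_1.
\end{align*}
The first line holds because $\nabla_yK=f_y$ if $G_y=0$, and
$|\nabla_yK|\le G_y$ otherwise. For the second, replace $K(B+y+z)$ by
$K+\nabla_yK+\nabla_zK$, which lies within $3\eta n$ of $\alpha n$. This costs
at most the last term. The resulting mixed difference of $h$ equals
$f_yf_z\Delta^2h(K)$ if $G_y=G_z=0$, and always has modulus at most
$|\nabla_yK|\,|\nabla_zK|\,m_2$.

Now take differences in \eqref{hrec}, condition on $H_1,\dots,H_n$ in the main
terms, and use \eqref{G}. With $\chi$ the indicator of
$|K-\alpha n|\le\eta n$, we obtain
\begin{equation}\label{dj}
  |\Delta^jh(n)|\le e^\sigma\E\bigl(\chi M_n^j|\Delta^jh(K)|\bigr)
  +O\Bigl(\delta_nm_j+\mathbf 1_{j=2}\,\frac{\delta_nm_1}n+e^{-cn}\Bigr).
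\end{equation}
Put $a=M_n/q_n$, $b=K/(nq_n)$ and $\tau=\sigma/\log(1/q_n)-j$. If $\chi=1$,
then \eqref{mv} gives
$1+\Lambda(K)-\Lambda(n)=\log b/\log(1/q_n)+O(\delta_n)$, and so
\[
  e^\sigma M_n^j\,\frac{w_j(K)}{w_j(n)}=a^jb^\tau(1+O(\delta_n)).
\]
On the same event $a$, $b$, $1/b$ and $\tau$ are bounded, whence
\[
  a^jb^\tau=1+j(a-1)+\tau(b-1)+O\bigl((a-1)^2+(b-1)^2\bigr).
\]
Both $a-1$ and $b-1$ have mean $O(\delta_n)$, and by \eqref{var} they have mean
square $O(\delta_n)$. Therefore $\E(\chi a^jb^\tau)=1+O(\delta_n)$. For
$j=0,1$, \eqref{dj} becomes
\[
  1+\frac{|\Delta^jh(n)|}{w_j(n)}\le(1+C\delta_n)\bigl(1+R_j(\theta n)\bigr).
\]
Take the maximum over $\theta^{-k}<n\le\theta^{-k-1}$ and iterate in $k$. The
product that arises converges by \eqref{summ}, so $R_0$ and $R_1$ are bounded.
Then $m_1/n=O(w_2(n))$, and the same argument applies to $j=2$.
\end{proof}

\paragraph{Mean, variance and limit law.}
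These estimates lead to the following result, which completes the first half of
Theorem~\ref{gap}.

\begin{thm}[Log-games]\label{log}
In every regular log-game with $\alpha>0$, uniformly for $s\in\mathcal R$,
\begin{equation}\label{mgf}
  \E\bigl(e^{s(X_n-\Lambda_n)}\bigr)=\Psi(s,\Lambda_n)+O(\varepsilon_n),
\end{equation}
where $\Psi(s,u)$ is bounded, analytic in $s$ inside $\mathcal R$, and
$1$-periodic and uniformly Lipschitz in $u$. In particular,
\begin{align*}
  \E(X_n)&=\Lambda_n+P_1(\Lambda_n)+O(\varepsilon_n),\\
  \V(X_n)&=P_2(\Lambda_n)+O(\varepsilon_n),\\
  \PP(X_n\le\ell)&=F(\ell-\Lambda_n)
   +O\bigl(\varepsilon_ne^{-s_0|\ell-\Lambda_n|}\bigr)
\end{align*}
uniformly in $\ell\in\mathbb Z$. Here $P_1$, $P_2$ and $F$ are Lipschitz, and
$P_1$ and $P_2$ are $1$-periodic.
\end{thm}

\begin{proof}
For large real $u$, let $n(u):=\lfloor\Lambda^{-1}(u)\rfloor$ and
$g(u):=e^{-su}h(n(u))$. Write $n=n(u)$, $N=n(u+1)$, $K=K([N])$ and
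$\delta=q_n-q_{2N}+n^{-1}$. By \eqref{mv}, $n/N=q_N+O(\delta)$. Together with
\eqref{var}, this gives
\[
  \E(K-n)=O(n\delta),\qquad \E(K-n)^2=O(n^2\delta).
\]
Outside an event of exponentially small probability we have $K\ge\alpha N/2$,
and then Lemma~\ref{smooth} gives
\[
  h(K)=h(n)+(K-n)\Delta h(n)+O\bigl((K-n)^2n^{-2}e^{\sigma u}\bigr).
\]
Substituting in \eqref{hrec}, we find $h(N)=e^sh(n)+O(\delta e^{\sigma u})$.
In other words, $g(u+1)-g(u)=O(\delta)$.

The ratio $n(u+1)/n(u)$ tends to $1/\alpha$. So, as in \eqref{summ}, the errors
at $u,u+1,u+2,\dots$ add up to $O(q_n-\alpha+n^{-1})=O(\varepsilon_n)$. Hence
$\Psi(s,u):=\lim_kg(u+k)$ exists uniformly in $s$, and
$g(u)=\Psi(s,u)+O(\varepsilon_{n(u)})$. The limit is bounded, analytic in $s$
and periodic in $u$. Lemma~\ref{smooth} gives
$g(u')-g(u)=O(|u'-u|+1/n(u))$ for $|u'-u|\le1$, so the limit is Lipschitz.
Taking $u=\Lambda(n)=\Lambda_n+O(n^{-1})$ proves \eqref{mgf}.

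Cauchy's formula at $s=0$ now gives every moment of $X_n-\Lambda_n$, and in
particular the mean and the variance. For $s=\sigma+it$ with $\sigma=\pm s_0$,
expanding the geometric series shows that
\[
  \PP(X_n\le\ell)=\mathbf 1_{\sigma>0}
  +\frac1{2\pi}\int_{-\pi}^{\pi}\frac{h(n)e^{-s\ell}}{1-e^s}\,dt.
\]
Thus $F(v):=\lim_k\PP(X_{n(k-v)}\le k)$ exists and, for both signs of $\sigma$,
\[
  F(v)=\mathbf 1_{\sigma>0}
  +\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\Psi(s,-v)e^{-sv}}{1-e^s}\,dt.
\]
Choose the sign so that $\sigma v\ge0$. The second formula shows that $F$ is
Lipschitz. Subtracting the two formulas at $v=\ell-\Lambda_n$ and using
\eqref{mgf} finishes the proof.
\end{proof}

\subsection{Exp-games}\label{secexp}

Assume (A) or (B). The time spent after the first elimination, relative to the
time spent before it, is measured by
\[
  \gamma_n:=\E\Bigl(\frac{\varpi_n}{\varpi_{J_n}}\Bigr)
  =\sum_{1\le j<n}\frac{\PP(I_n=j)}{\varpi_j}.
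\]

\begin{thm}[Exp-games]\label{exp}
We have $\varpi_n=O(e^{-cn})$, $\gamma_n=O(1)$,
$\E(X_n)\asymp\varpi_n^{-1}$ and $\V(X_n)\asymp\varpi_n^{-2}$. For each fixed
integer $k\ge1$,
\[
  \E(\varpi_nX_n)^k=k!+O(\gamma_n),\qquad
  \sup_{t\ge0}\bigl|\PP(\varpi_nX_n>t)-e^{-t}\bigr|=O(\gamma_n).
\]
Also $\varpi_n\E(X_n)\ge1+\gamma_n-\varpi_n$. Consequently
$\varpi_nX_n\stackrel d\longrightarrow{\rm Exp}(1)$ if and only if
$\gamma_n\to0$.
\end{thm}

The proof rests on the steady decay of $\varpi_n$.

\begin{lmm}\label{ratio}
For $1\le j\le n$, we have $\varpi_n\le Ce^{-c(n-j)}\varpi_j$.
\end{lmm}

\begin{proof}
Let $\mathcal A(B)$ be the event that $H_B$ is not blocked in case (A), and
that $H_B$ is not full in case (B). Splitting $B$ into groups of a fixed size
gives $\PP(\mathcal A(B))\le Ce^{-c|B|}$. Almost surely, if $H_{[n]}$ is a WOD
set, then $\mathcal A(B)$ holds for all $B\subset[n]$. So
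$\varpi_n\le Ce^{-cn}$, which settles the case $j<\max(r,2)$.

Let $j\ge\max(r,2)$. If $H_{[n]}$ is a WOD set, then by (R2) and (R1) there are
$r$ players such that $H_B$ is a WOD set for every $B\subset[n]$ containing
them. Count the sets $B$ of size $j$ for which $H_B$ is a WOD set and
$\mathcal A([n]\setminus B)$ holds. These two events are independent, so
\[
  \binom{n-r}{j-r}\varpi_n\le\binom nj\varpi_j\,Ce^{-c(n-j)}.
\]
The ratio of the binomial coefficients is at most $(n-j+1)^r$, and is absorbed
by changing $c$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
Lemma~\ref{ratio} gives $\varpi_n=O(e^{-cn})$ and
$\varpi_n\le\gamma_n=O(1)$. The variable $X_j$ is stochastically at most
$T_2+\dots+T_j$, with independent terms. By Minkowski's inequality and
Lemma~\ref{ratio},
\[
  (\E X_j^k)^{1/k}=O\Bigl(\sum_{i\le j}\varpi_i^{-1}\Bigr)=O(\varpi_j^{-1}).
\]
Write $X_n=T_n+Y$ with $Y=X_{J_n}$, as in \eqref{rec}. Since
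$\varpi_n/\varpi_{J_n}$ is bounded, $\E(\varpi_nY)^k=O(\gamma_n)$ for all
$k\ge1$. Also $\E(\varpi_nT_n)^k=k!+O(\varpi_n)$, and the binomial theorem
gives the moments. The lower bounds for the mean and the variance follow from
$\E(X_n)\ge\E(T_n)$ and $\V(X_n)\ge\V(T_n)$.

For the distribution, use $\PP(\varpi_nT_n>t)=e^{-t}+O(\varpi_n)$ and
$\PP(T_n\le x<T_n+Y)\le\varpi_n\E(Y)$. Finally,
$\E(X_j)\ge\varpi_j^{-1}-1$ for all $j\ge1$, so
$\varpi_n\E(Y)\ge\gamma_n-\varpi_n$. If the limit law is ${\rm Exp}(1)$, then
$\varpi_n\E(X_n)\to1$ by uniform integrability, and hence $\gamma_n\to0$.
\end{proof}

This completes the proof of Theorem~\ref{gap}.

\paragraph{Dominance games.}
Here the blocked sets are those containing a cycle. So a dominance game is an
exp-game exactly when cycles occur with positive probability. Call a measurable
$A\subset\Omega$ \emph{acyclic} if, for each $k$, almost no $k$-tuple in $A^k$
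contains a cycle.

\begin{thm}[Exp-games with a dominance relation]\label{dom}
In every dominance game in which cycles have positive probability,
$\gamma_n=O(e^{-c\sqrt{\log n}})$. Thus $\varpi_nX_n$ converges to
${\rm Exp}(1)$ in distribution and with all moments, and
\[
  \E(X_n)=\varpi_n^{-1}\Bigl(1+O\bigl(e^{-c\sqrt{\log n}}\bigr)\Bigr).
\]
Moreover $\varpi_n^{1/n}\to\rho:=\max\{\mu(A):A\text{ acyclic}\}$, and
$\rho<1$.
\end{thm}

The difficulty is to show that a round without a tie rarely eliminates only a
few players. Draw an edge from player $i$ to player $j$ when $H_i\to H_j$. Let
$a_n$ be the probability that this digraph on $[n]$ is acyclic, and $e_n$ the
probability that it has no edge. Then $\varpi_n=a_n-e_n$ for $n\ge2$. Also
$a_{j+k}\le a_ja_k$, so $a_k=O(e^{-ck})$ under the hypothesis of the theorem.

\begin{lmm}\label{edgeless}
We have $e_n\le4a_n/(n\varpi_2)$.
\end{lmm}

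\begin{proof}
The difference $e_{n-1}-e_n$ is the probability that the digraph on $[n]$ has
an edge and that all its edges meet player $n$. Such a digraph is acyclic, and
at most two players meet all its edges. So $n(e_{n-1}-e_n)\le2a_n$. Considering
an edge between players $n+1$ and $n+2$, we get
$e_n\varpi_2\le e_n-e_{n+2}\le4a_n/n$.
\end{proof}

\begin{Rem}
Any $2^{n-1}$ players include $n$ who span an acyclic digraph, so $a_n>0$. By
Lemma~\ref{edgeless}, $\varpi_2>0$ implies $\varpi_n>0$ for large $n$, and
hence, by deleting players, for all $n\ge2$. A dominance game therefore
terminates as soon as its two-player version does.
\end{Rem}

Fix $j\ge1$. Let $b_k=b_k(j)$ be the probability that $j+k$ players span an
acyclic digraph with exactly $k$ losers. Thus $b_0=e_j$, and
$b_k=\PP(I_{j+k}=j)$ for $k\ge1$.

\begin{lmm}\label{convex}
For $k\ge1$, we have $b_k^2\le2b_{k-1}b_{k+1}$.
\end{lmm}

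\begin{proof}
Give the players independent uniform marks. In an acyclic digraph with an edge,
some loser beats nobody. Among such losers, call the one with the largest mark
the \emph{last loser}. Removing the last loser changes nobody else's status.

Let $n=j+k$, and let $E$ be the event that $[n-1]$ is acyclic with $k-1$
losers. For $v\in\{n,n+1\}$, let $E_v$ be the event that $E$ holds and that
$[n-1]+v$ is acyclic with last loser $v$. By symmetry $\PP(E_v)=b_k/n$. The two
events are independent given the hands and marks of $[n-1]$, and have the same
conditional probability. The Cauchy--Schwarz inequality gives
\[
  (b_k/n)^2\le\PP(E)\,\PP(E_n\cap E_{n+1})=b_{k-1}\PP(E_n\cap E_{n+1}).
\]

On $E_n\cap E_{n+1}$, neither new player beats anyone in $[n-1]$, so $[n+1]$ is
acyclic with $k+1$ losers. By asymmetry, one of the new players, say $v$, beats
nobody at all. A player of $[n-1]$ who loses and beats nobody in $[n+1]$ does
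the same in $[n-1]+v$, and so has a smaller mark than $v$. Thus the last loser
of $[n+1]$ is a new player, and after its removal the last loser is the other
new player. By symmetry among all pairs of players,
$\PP(E_n\cap E_{n+1})\le b_{k+1}/\binom{n+1}2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dom}]
By Lemma~\ref{convex}, the sequence $2^{k^2/2}b_k$ is log-convex. Comparing the
indices $0$, $k$ and $2k$ gives
$b_k^2\le2^{k^2}b_0b_{2k}\le2^{k^2}e_ja_j$. Also $b_k\le a_{j+k}\le a_ja_k$.
Lemma~\ref{edgeless} shows that $\varpi_j\sim a_j$ and that
\[
  \frac{b_k(j)}{\varpi_j}\le C\min\bigl\{2^{k^2/2}j^{-1/2},\,e^{-ck}\bigr\}.
\]
In $\gamma_n=\sum_{1\le k<n}b_k(n-k)/\varpi_{n-k}$, use the first bound for
$k^2\le\frac12\log_2n$ and the second for the other $k$. This gives
$\gamma_n=O(e^{-c\sqrt{\log n}})$.

It remains to find the growth constant. (For the analogous question about
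independent sets in graphons, see \cite{CKP}.) By Fekete's lemma, $a_n^{1/n}$
tends to its infimum $\rho_*<1$. Every acyclic $A$ has $\mu(A)^n\le a_n$, and
so $\mu(A)\le\rho_*$. We must find an acyclic set of measure at least $\rho_*$,
and may assume $\rho_*>0$.

Put $u_n=a_n/\rho_*^n\ge1$. There is a subsequence along which
$\limsup u_{n-k}/u_n\le1$ for every $k$: take the record values if $u_n$ is
unbounded, and otherwise take values tending to $\limsup u_n$. Condition on
$[n]$ being acyclic. Then $(H_1,\dots,H_k)$ has a density that is at most
$a_{n-k}/a_n$ and vanishes on tuples containing a cycle. Along a further
subsequence these densities converge weak-$*$ in $L^\infty(\mu^{\otimes k})$
for every $k$. The limits are consistent symmetric probability densities
bounded by $\rho_*^{-k}$.

By de Finetti's theorem there is thus a random probability measure $Q$ with
$\E(Q^{\otimes k})\le\rho_*^{-k}\mu^{\otimes k}$ for all $k$, under which
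cycles almost surely have probability zero. For each measurable $S$ we get
$\E(Q(S)^k)\le(\mu(S)/\rho_*)^k$ for all $k$, so $Q(S)\le\mu(S)/\rho_*$ almost
surely. Using a countable generating algebra, we conclude that
$Q\le\mu/\rho_*$ almost surely. The set $\{dQ/d\mu>0\}$ is then acyclic and has
measure at least $\rho_*$.
\end{proof}

\section{Applications}\label{app}

\paragraph{Finite games.}
In a finite log-game, $\alpha>0$ is the total probability of the hands that win
when all hands are shown, and $\alpha_n-\alpha$ is exponentially small. Hence
$\varepsilon_n=O(n^{-1})$ and
$\Lambda_n=\log_{1/\alpha}n+\text{const}+O(n^{-1})$. Theorem~\ref{log} returns
the asymptotics of \cite[Theorems 1 and 2]{FHI}, apart from their series for
$F$. It adds the higher moments and an error term that decays in the tails.

In a finite exp-game, given the set of hands shown, each of them appears a
linear number of times with probability tending to one. So $n-J_n\to\infty$ in
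probability, and $\gamma_n\le C\,\E(e^{-c(n-J_n)})\to0$. Theorem~\ref{exp}
returns \cite[Theorem 3]{FHI}.

\paragraph{Dominance games without cycles.}
Suppose that cycles have probability zero, and let $d(x):=\mu\{y:y\to x\}$.
Then $q_n=\int(1-d)^n\,d\mu$ and $\alpha=\mu\{d=0\}$. Let $\alpha>0$. The
variance is always bounded. By Theorem~\ref{log}, $\E(X_n)-\log_{1/\alpha}n$ is
bounded if and only if
\[
  \sum_{k\ge1}\frac{q_k-\alpha}k=\int_{\{d>0\}}\log\frac1d\,d\mu<\infty.
\]
For example, take two copies of $(0,1)$, each with uniform mass $\frac12$. Let
$y$ in the first copy beat $x$ in the second when $y<e^{-1/x}$, with no other
relations. Then $q_n-\frac12\sim1/(2\log n)$, and
\[
  \E(X_n)=\log_2n+(1+o(1))\frac{\log\log n}{(\log2)^2},\qquad\V(X_n)=O(1).
\]

\paragraph{Games on the circle.}
Let the hands be uniform on $\mathbb R/\mathbb Z$, and let $x\to y$ when
$y-x\in(0,\tau)$, where $0<\tau\le\frac12$. The case $\tau=\frac12$ is the
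example in \cite[Section 5]{FHI}. A sample is acyclic exactly when one of its
spacings is at least $\tau$. Bonferroni's inequalities give
$a_n\sim n(1-\tau)^{n-1}$. Hence, with convergence of all moments,
\[
  n(1-\tau)^{n-1}X_n\stackrel d\longrightarrow{\rm Exp}(1).
\]

\paragraph{Iterated rock-paper-scissors.}
Let a hand be an infinite sequence of independent uniform choices of rock,
paper or scissors, and compare two hands at the first place where they differ.
An acyclic set has positive measure in at most two of the three subcylinders of
any cylinder. Its measure is therefore at most $(2/3)^k$ for every $k$, and
$\rho=0$. The mean grows faster than every exponential, and the limit law is
still ${\rm Exp}(1)$.

\section{Limits of the gap theorem}\label{limits}

\subsection{The hypotheses}

\paragraph{Without (R1) there is no gap.}
Let $g(n)\ge1$ be any sequence with $g(2)=1$, and let the hands be uniform on
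$[0,1]$. Declare a set $S$ of size $n\ge2$ to be a WOD set if
$\max S\le g(n)^{-1/n}$, with the largest hand as the only winner. Then (R2)
holds and $\E(X_n)=g(n)$.

Countably many hands already destroy the gap. Let the hand $k\ge1$ have
probability $2^{-k}$, and let the largest hand shown lose unless all hands are
equal. Then $\varpi_n\ge\frac23$, while the mean number of losers in a round is
at most $\sum_kn2^{-k}(1-2^{-k})^{n-1}=O(1)$. So $\E(X_n)\asymp n$.

\paragraph{For $\alpha=0$ the variance can be unbounded.}
Let larger integers beat smaller ones, and let the hand $k\ge1$ have
probability $p_k$ proportional to $2^{-(k!)^2}$. Take $n=\lceil1/p_k\rceil$ and
let $k\to\infty$. With probability tending to $e^{-1}$, exactly one player
shows a hand $\ge k$, and then $X_n=1$. Now draw the first $k$ hands of each
player in advance. The survivors of $k$ rounds are the players whose word is
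lexicographically largest. A word exceeds $(k-1,\dots,k-1)$ with probability
$\sim p_k$, and equals it with probability $p_{k-1}^k$. Since
$np_{k-1}^k\to\infty$, we get $\PP(X_n>k)\ge e^{-1}-o(1)$. Thus
$\V(X_n)\ge ck^2$.

\paragraph{A regular exp-game can have another limit law.}
Give mass $\frac12$ to a single hand $*$, and spread the rest uniformly over
$[0,1]$. Let the WOD sets be the pairs $\{*,x\}$, with $x$ losing. This game is
regular, with $\varpi_n=n2^{-n}$ and $J_n=n-1$. Hence $\varpi_nX_n$ converges
in distribution to $\sum_{j\ge0}2^{-j}\xi_j$, where the $\xi_j$ are independent
${\rm Exp}(1)$ variables.

\subsection{The error term for dominance games}

Apart from the value of $c$, the error term in Theorem~\ref{dom} cannot be
improved.

\begin{pro}\label{sharp}
There is a dominance exp-game in which, for infinitely many $n$,
\[
  \varpi_n\E(X_n)-1\ge\tfrac1{10}\,2^{-7\sqrt{\log_2n}}.
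\]
\end{pro}

\begin{proof}
\emph{The game.} We construct a measure $\lambda$ of total mass $L\in[1,2]$ and
take $\mu=\lambda/L$. For integers $t_i$ and $N_i$ to be chosen, put
\[
  n_i=2^{t_i^2},\qquad \eta_i=n_i^{-2},\qquad c_i=2^{3t_i}/n_i.
\]
The space is the disjoint union of a set $A$ of mass $1$ and classes
$\Gamma_i=[N_i]\times[0,1)$, $i\ge1$, with uniform mass $c_i$. Call the sets
$\{a\}\times[0,1)$ the \emph{parts} of $\Gamma_i$. The set $A$ contains
disjoint tori $A_i=(\mathbb R/2\mathbb Z)^{N_i}$ with uniform mass $\eta_i$.

There are no relations within $A$ or within a part. Different parts of
$\Gamma_i$ are compared according to a tournament $\mathcal T_i$ on $[N_i]$.
All of $\Gamma_i$ beats all of $\Gamma_l$ when $i>l$. A hand
$v=(a,y)\in\Gamma_i$ beats the set
\[
  V(v):=\{x\in A_i:x_a\in[y,y+1)\}
\]
and is beaten by the rest of $A$.

Choose $t_1,\mathcal T_1,t_2,\mathcal T_2,\dots$ in this order. We require that
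acyclic subsets of $\mathcal T_i$ have at most $\eta_iN_i/8$ nodes. We also
require that, for $k\le n_i$, the probability that $k$ independent uniform
nodes span no cycle is within a factor $2$ of $k!\,2^{-\binom k2}$. A uniform
random tournament has both properties with probability tending to one as
$N_i\to\infty$. The first follows from the first-moment bound $O(\log N_i)$ of
\cite{EM}, and the second from Chebyshev's inequality. Finally, let $t_i$ grow
so fast that
\[
  \sum_lc_l\le1,\qquad \sum_{l>i}c_l\le\tfrac18\eta_i2^{-n_i},\qquad
  \sum_{l<i}2^{N_l}\le n_i.
\]

\emph{Tuples whose lowest class is $\Gamma_l$.} We claim that the acyclic
$m$-tuples of this kind have $\lambda^{\otimes m}$-measure $O(2^{N_l}m^2)$,
with an absolute constant. Their hands outside $A$ lie in later classes or in an
acyclic family of parts of $\Gamma_l$. For each of the at most $2^{N_l}$
families, this region has mass at most $\eta_l/4$.

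If $v\in\Gamma_l$ occurs together with a hand of a later class, the tuple must
avoid $V(v)$, since otherwise it contains a triangle. This set has mass
$\eta_l/2$. If $v,v'\in\Gamma_l$ both occur, the tuple must avoid
$V(v)\setminus V(v')$ or $V(v')\setminus V(v)$, since otherwise it contains a
$4$-cycle. These sets have mass $\eta_l/4$ when $v$ and $v'$ lie in different
parts. In the remaining case, all hands outside $A$ lie in one part, between
extreme hands $v$ and $v'$ at some distance $d\ge0$. The avoided set then has
mass $d\eta_l/2$, while the interval between $v$ and $v'$ has mass at most
$d\eta_l/8$.

In each case, once we fix at most two players, their hands, and one of
$O(2^{N_l})$ alternatives, the other hands are confined to a set of mass at
most $1$. This proves the claim.

\emph{The scale $n=n_i$.} Let $i$ be large, write $t=t_i$, and put
\[
  z_k:=\binom nkc_i^k\,k!\,2^{-\binom k2}
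  =\frac{n!}{(n-k)!\,n^k}\,2^{3tk-\binom k2},\qquad
  Z:=\sum_{1\le k\le7t}z_k.
\]
Then $Z\ge z_{3t}\ge n^4$ and $z_0+\sum_{k>7t}z_k\le2$. Let $m\le n$. By the
claim, the acyclic $m$-tuples meeting a class before $\Gamma_i$ have measure
$O(n^3)$. The tuples meeting a later class have measure at most
$n2^n\sum_{l>i}c_l\le1$. The acyclic tuples within $A\cup\Gamma_i$ have measure
at most $2\sum_kz_k$. Therefore $\varpi_m\le a_m\le3ZL^{-m}$.

On the other hand, let $1\le k\le7t$. If $k$ hands from $\Gamma_i$ span no
cycle and the other $n-k$ hands lie in $A\setminus A_i$, then exactly $k$
players lose. So
\[
  \PP(I_n=n-k)\ge\tfrac12z_k(1-\eta_i)^nL^{-n}\ge\tfrac13z_kL^{-n}.
\]
Summing over $k$ gives $\gamma_n\ge\frac19L^{-7t}\ge\frac192^{-7t}$, where
$t=\sqrt{\log_2n}$. Cycles have positive probability in this game, so the lower
bound in Theorem~\ref{exp} completes the proof.
\end{proof}

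\section{A concluding remark}

With infinitely many hands a regular game can be faster than logarithmic or
slower than exponential, but the range between these orders stays empty. Two
questions are left open. For log-games with $\alpha=0$ we have shown only that
$\E(X_n)=o(\log n)$ and that the variance may be unbounded. For regular
exp-games that are neither finite nor given by a dominance relation, we have
not described all the limit laws that can replace ${\rm Exp}(1)$.

\end{document}
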